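# Exponentially fast threshold saturation for spatially coupled split-component codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Truhachev and Kschischang analysed split-component codes through a Poisson approximation and a potential threshold that is reached as the coupling width $w$ tends to infinity. We treat the ensemble exactly, at finite component length and finite $w$. If each component recovers $t$ erasures, the relative gap between the decoding threshold and the potential threshold is $O(w^{-1}e^{-cw/\sqrt t})$, uniformly in $t$ and in the component length. The scale $\sqrt t$ is optimal: for $w\le c\sqrt t$ the gap is at least $1/(2w)$. The same method shows that width $O(\log(1/\Delta))$ suffices for every analytic coupled scalar recursion with energy gap $\Delta$. The previous bound was $O(1/\Delta)$.

## 1. Introduction

### The ensemble

Put $W_j=\{j-w+1,\dots,j\}$. The split-component ensemble of [1] has component length $n$, variable degree $v$ and coupling width $w$, where $w\mid n$.

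There are $M$ constraints at each position $j=0,\dots,L+w-2$. A constraint at $j$ has $n/w$ sockets at each position $k\in W_j$. Sockets outside positions $0,\dots,L-1$ are deleted. Independently at each position, the $Mn$ sockets are partitioned uniformly at random into $v$-sets, which are the variables.

Each variable is erased independently with probability $p$. The decoder repeatedly picks a constraint with at most $t$ erased sockets and recovers its variables. For components of minimum distance $d_c$ we have $t=d_c-1$. Miscorrection-free decoding on the binary symmetric channel is the case $t=\lfloor(d_c-1)/2\rfloor$.

Throughout we assume
$$v\ge2,\quad t\ge1,\quad (v,t)\ne(2,1),\quad w\ge2,\quad vt/n\le1-\rho$$
for a fixed $\rho>0$. By the Singleton bound, the last condition holds whenever the design rate is at least $\rho$. Unless stated otherwise, positive constants $c,C,c_1,C_1,\dots$ depend only on $v$ and $\rho$.

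Define
$$G(z)=\frac1n\,\mathbb E\,(\mathrm{Bin}(n,z)-t)_+,\qquad 
p_{\rm pot}=\inf_{0<z\le1}\Big(\frac{v-1}{v}\Big)^{v-1}\frac{z^v}{G(z)^{v-1}}. \tag{1}$$
This is the potential threshold of [1], with the Poisson tail replaced by the exact tail $G'(z)=\mathbb P(\mathrm{Bin}(n-1,z)\ge t)$.

### Previous results

The main theorem of [1] (Theorem 3 there) reduces decoding to a coupled scalar recursion by replacing binomial laws with Poisson laws. Proposition 3 there shows that the resulting potential threshold approaches the "weight-pulling" value $vt/n$ as $t\to\infty$. The dependence on $w$ is not quantified. Related results cover randomly coupled generalized LDPC codes [2], deterministic product-like codes in the Poisson limit [3], and continuously coupled hypergraphs [4].

Kudekar, Richardson and Urbanke [5] proved threshold saturation for regular LDPC codes on the erasure channel with gap $O(w^{-1/8})$, and expected the true gap to be exponentially small. For general scalar recursions, Yedla, Jian, Nguyen and Pfister [6] proved that width $O(1/\Delta)$ suffices, which gives a gap $O(1/w)$; see also [7]. To my knowledge this is the best proved rate. A remark in [6], based on evidence from [8], suggests that width $O(\log(1/\Delta))$ should suffice for analytic recursions.

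The theorems of [6, 7] do not cover the split-component ensemble at finite $n$ in general, because its constraint update is not a function of a window average.

### New results

**Theorem 1.** There is a number $p_{\rm sc}=p_{\rm sc}(n,t,v,w)$ with the following properties as $M\to\infty$.

- If $p<p_{\rm sc}$, then for every $L$ the decoder recovers all erasures with probability tending to 1.
- If $p>p_{\rm sc}$, then for every large enough $L$ it leaves $\Omega(M)$ erasures with probability tending to 1.

Moreover,
$$0\le 1-\frac{p_{\rm sc}}{p_{\rm pot}}\le\frac Cw\,e^{-cw/\sqrt t}, \tag{2}$$
and
$$0\le 1-\frac{p_{\rm sc}}{vt/n}\le Ce^{-t/12}+\frac Cw\,e^{-cw/\sqrt t}. \tag{3}$$

**Theorem 2.** Let $\kappa=w^v/\sum_{i=1}^w i^{v-1}$.

(a) We have $|np_{\rm sc}/t-\kappa|\le Ct^{-1/3}$.

(b) If $w\le c_0\sqrt t$, then $1-p_{\rm sc}/p_{\rm pot}\ge 1/(2w)$.

Thus the relative gap has order exactly $1/w$ for $w\le c_0\sqrt t$, and is $o(1/w)$ when $w/\sqrt t\to\infty$. Since $\kappa<v$, the weight-pulling value is not approached at any fixed width. For example, if $v=w=2$, then $np_{\rm sc}/t\to4/3$, rather than $2$.

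The third theorem uses the setting of [6]. Let $g:[0,b]\to[0,b']$ be strictly increasing and let $f:[0,b']\to[0,b]$ be nondecreasing. Put
$$U_s(x)=xg(x)-\int_0^xg-\int_0^{g(x)}f .$$
Let $\alpha$ be the largest minimiser of $U_s$, and define the energy gap
$$\Delta=\inf\{U_s(x)-U_s(\alpha):x>\alpha,\ f(g(x))=x\}.$$
Let $A$ be the $N\times(N+w-1)$ matrix with entries $A_{jk}=w^{-1}\mathbf 1[0\le k-j<w]$.

**Theorem 3.** Suppose that $f$ and $g$ extend holomorphically to the complex $r_0$-neighbourhoods of their domains, with $|f|,|g|,b\le K$. There are $c,C>0$, depending only on $r_0$ and $K$, with the following property. If $\Delta>Ce^{-cw}$, then for every $N$, every fixed point of $x\mapsto A^{\mathsf T}f(Ag(x))$ has all coordinates at most $\alpha$.

This proves the bound suggested in [6]. In particular, the coupled regular LDPC ensembles of [5], with fixed degrees $3\le d_l<d_r$, satisfy
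$$\epsilon^{\rm BP}(d_l,d_r,L,w)\ge\epsilon^{\rm MAP}(d_l,d_r)-Ce^{-cw}\quad\text{for all }L. \tag{4}$$

**Scope.** The constants are not optimised, and I prove no lower bound on the gap when $w\gg\sqrt t$. Theorems 1 and 2 concern random interleavers, not the special interleaver of a staircase code. Miscorrections are not analysed.

**Method.** As in [6], we compute the change in potential when a fixed profile is shifted by one position. The straight path to the shifted profile gives an error $O(1/w)$. We use instead a polynomial path through many consecutive shifts. On fixed profiles, the shift agrees with an analytic map close to the identity, and this makes the error exponentially small. Lemma 5 adapts the interpolation approach of Gelfreich and Vieiro [9] to Neishtadt's averaging theorem. Proposition 8 follows the $k$-core argument of Janson and Luczak [10].

## 2. Fronts in monotone variational recursions

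Let $I=[\alpha,\beta]$ and $(Sx)_k=x_{k+1}$. We consider maps $T:I^{\mathbb Z}\to I^{\mathbb Z}$ with three properties.

**(H1)** $T$ preserves order, commutes with $S$, and fixes the constant sequence $\alpha$. The coordinate $T(x)_0$ is a continuous function of finitely many coordinates of $x$.

**(H2)** There are $C^1$ functions $E_j(x)=E_0(S^jx)$, depending only on $(x_k)_{k\in W_j}$, and a function $\omega\ge0$ on $I$, such that
$$\sum_j\partial_kE_j(x)=\omega(x_k)\big(x_k-T(x)_k\big).$$

**(H3)** With $U(a)=E_0(a,\dots,a)$, we have $E_j(x)\ge\frac1w\sum_{k\in W_j}U(x_k)$.

A *trap* is a sequence $u\le Tu$ that differs from $\alpha$ on a finite nonempty set. A *front* is a nondecreasing sequence $x=Tx$ with limit $\alpha$ at $-\infty$ and a limit $x_+>\alpha$ at $+\infty$. By continuity, the constant sequence $x_+$ is then fixed by $T$.

**Lemma 4.** If $U>U(\alpha)$ on $(\alpha,\beta]$ and a trap exists, then a front exists.

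*Proof.* Subtract a constant from $E_0$ so that $U(\alpha)=0$. Let $y^0_k=\alpha$ for $k\le0$ and $y_k^0=\beta$ for $k>0$. Define $y^{\ell+1}_k=T(y^\ell)_k$ for $k\le0$, and keep the value $\beta$ for $k>0$. By (H1), $y^\ell_k$ is nondecreasing in both $\ell$ and $k$, and each $y^\ell$ equals $\alpha$ far enough to the left.

Put $V(y)=\sum_{j\le w-1}E_j(y)$. If $y$ lies on the segment from $y^\ell$ to $y^{\ell+1}$ and $k\le0$, then $T(y)_k\ge y^{\ell+1}_k\ge y_k$. By (H2), $V$ does not increase along this segment. Using (H3),
$$\sum_{k\le0}U(y^\ell_k)\le V(y^\ell)\le V(y^0).$$
The limit $\bar y=\lim_\ell y^\ell$ therefore satisfies $\sum_{k\le0}U(\bar y_k)<\infty$. Hence $\bar y_k\to\alpha$ as $k\to-\infty$. Also $T\bar y\le\bar y$.

Shift the trap $u$ so that it equals $\alpha$ on $k\le0$. Then $u\le\bar y$, and $T^\ell\bar y$ decreases to a nondecreasing fixed point $x$ with $u\le x\le\bar y$. This is a front. ∎

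**Lemma 5.** Let $\mathcal B$ be the open ball of radius $r$ about a point $x$ of a complex Banach space. Let $D$ be a holomorphic map from $\mathcal B$ to that space, with $\|D\|\le\eta$. Let $m\ge1$ be an integer with $16m\eta\le r$.

Put $x^0=x$ and $x^{j+1}=x^j+D(x^j)$. Let $\gamma$ be the polynomial of degree at most $m$ with $\gamma(j)=x^j$ for $0\le j\le m$. Then $\gamma([0,1])\subset\mathcal B$. If $\phi:\mathcal B\to\mathbb C$ is holomorphic, $|\phi|\le B$, and $\phi(x^0)=\dots=\phi(x^m)=0$, then
$$|\phi(\gamma(s))|\le B\,4^{-m}\qquad(0\le s\le1).$$

*Proof.* For complex $|\mu|<16$, put $x_\mu^0=x$ and $x_\mu^{j+1}=x_\mu^j+\mu D(x_\mu^j)$. The points $x^0_\mu,\dots,x^m_\mu$ lie in $\mathcal B$ and are holomorphic in $\mu$.

Call a formal series $\sum_ia_i(s)\mu^i$ *graded* if each $a_i$ is a polynomial of degree at most $i$. By Taylor's formula, applying a holomorphic map to a graded series with constant term $x$ gives a graded series.

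The equations $y(0)=x$ and $y(s+1)-y(s)=\mu D(y(s))$ have a graded formal solution. Indeed, given $a_0,\dots,a_{i-1}$, they prescribe $a_i(s+1)-a_i(s)$ as a polynomial of degree at most $i-1$. For $j=0,\dots,m$, the series $y(j)$ is the Taylor series of $x_\mu^j$.

For a bounded holomorphic map $h$ on $\mathcal B$ and $i\le m$, set
$$\delta_ih(\mu)=\sum_{j=0}^i(-1)^{i-j}\binom ij h(x^j_\mu).$$
An $i$-th difference annihilates polynomials of degree less than $i$, so $\delta_ih=O(\mu^i)$. The Schwarz lemma gives
$$\|\delta_ih(\mu)\|\le 2^i(|\mu|/16)^i\sup\|h\|\le2^{-i}\sup\|h\|\qquad(|\mu|<4).$$

Take $h(y)=y-x$ and form the Newton interpolants
$$\gamma(s,\mu)=x+\sum_{i=1}^m\binom si\delta_ih(\mu),\qquad 
P(s,\mu)=\sum_{i=0}^m\binom si\delta_i\phi(\mu).$$
Both are graded. For $s\in[0,1]$ we have $|\binom si|\le1$. Hence, for $|\mu|<4$, we have $\gamma(s,\mu)\in\mathcal B$ and $|P(s,\mu)|\le2B$.

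The series $Q=\phi(\gamma(s,\mu))-P(s,\mu)$ is graded and vanishes at the $m+1$ points $s=0,\dots,m$. Its coefficients of $\mu^0,\dots,\mu^m$ therefore vanish identically in $s$. For $s\in[0,1]$ we have $|Q|\le3B$ on $|\mu|<4$, so the Schwarz lemma gives $|Q(s,1)|\le3B\,4^{-m-1}$. Finally, $\gamma(s,1)=\gamma(s)$ and $P(s,1)=0$. ∎

**Proposition 6.** Let $x$ be a front, and let $\mathcal B$ be the open ball of radius $r$ about $x$ in $\ell^\infty(\mathbb Z;\mathbb C)$. Suppose that $T$, the $E_j$ and the functions $y\mapsto\omega(y_k)$ extend holomorphically to $\mathcal B$, with the $\partial_kE_j$ uniformly bounded. Suppose that on $\mathcal B$
$$\|(S-1)T(y)\|_\infty\le\eta,\qquad |\omega(y_k)|\le\Omega,\qquad |y_k-T(y)_k|\le B_k.$$
Then, for every integer $1\le m\le r/(16\eta)$,
$$U(x_+)-U(\alpha)\le\Omega\,2^{-m}\max_{0\le l<m}\sum_kB_k\,(x_{k+l+1}-x_{k+l}).$$

*Proof.* Take $D=(S-1)T$. Every shift of $x$ is fixed by $T$, so $S^jx+D(S^jx)=S^{j+1}x$. The path of Lemma 5 is therefore
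$$\gamma(s)=\sum_{i=0}^m\binom si(S-1)^ix.$$
Applying the lemma to $\phi(y)=y_k-T(y)_k$ gives $|\gamma_k-T(\gamma)_k|\le B_k4^{-m}$ on $[0,1]$.

For $i\ge1$, the formula $\binom si=\pm\frac si\prod_{l=1}^{i-1}(1-s/l)$ shows that $|\frac d{ds}\binom si|\le1$ on $[0,1]$. Expanding $(S-1)^{i-1}$, we obtain
$$|\gamma_k'(s)|\le\sum_{l=0}^{m-1}a_l\,(x_{k+l+1}-x_{k+l}),\qquad a_l\ge0,\quad\sum_la_l<2^m,$$
with $a_l$ independent of $k$ and $s$. This bound is summable in $k$, which justifies the interchanges in
$$U(x_+)-U(\alpha)=\sum_j\big(E_j(Sx)-E_j(x)\big)=\int_0^1\sum_k\omega(\gamma_k)\big(\gamma_k-T(\gamma)_k\big)\gamma_k'\,ds. \tag{5}$$
The first equality telescopes. The second uses (H2), which persists under analytic continuation. Inserting the two bounds completes the proof. ∎

## 3. Proof of Theorem 3

Write $\bar g_j(x)=\frac1w\sum_{k\in W_j}g(x_k)$, and set
$$T(x)_k=\frac1w\sum_{j=k}^{k+w-1}f(\bar g_j(x)),\qquad 
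E_j(x)=\frac1w\sum_{k\in W_j}\Big(x_kg(x_k)-\int_0^{x_k}g\Big)-\int_0^{\bar g_j(x)}f.$$

We have $U_s'(x)=(x-f(g(x)))g'(x)$. Hence $f(g(\alpha))=\alpha$, since otherwise moving from $\alpha$ towards $f(g(\alpha))$ would decrease $U_s$. So (H1) holds on $I=[\alpha,b]$. Differentiation gives (H2) with $\omega=g'$. Jensen's inequality gives (H3) with $U=U_s$.

Suppose that a fixed point of the finite system has a coordinate above $\alpha$. Extend it by zero and take its coordinatewise maximum with $\alpha$. Because $f\ge0$, the result is a trap. Lemma 4 gives a front $x$, and $U(x_+)-U(\alpha)\ge\Delta$.

By Cauchy's estimate, $|g'|\le2K/r_0$ within distance $r_0/2$ of $[0,b]$. Thus all the functions involved extend to the ball of radius $r=\min\{r_0/2,\ r_0^2/(4K)\}$ about $x$. On this ball,
$$T(y)_{k+1}-T(y)_k=\frac1w\big(f(\bar g_{k+w}(y))-f(\bar g_k(y))\big).$$
Proposition 6 applies with $\eta=2K/w$, $\Omega=2K/r_0$ and $B_k=2K+r$. It gives $\Delta\le C2^{-m}$ with $m=\lfloor rw/(32K)\rfloor$. If $m=0$, the same bound holds because $|U_s|\le3K^2$. This proves the theorem. ∎

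For (4), take $f(y)=\epsilon y^{d_l-1}$ and $g(x)=1-(1-x)^{d_r-1}$. The potential threshold of this system is $\epsilon^{\rm MAP}$ [5, 6]. So for $\epsilon<\epsilon^{\rm MAP}$,
$$U_s(x)\ge(\epsilon^{\rm MAP}-\epsilon)\,g(x)^{d_l}/d_l .$$
Nonzero fixed points satisfy $x\le((d_r-1)x)^{d_l-1}$, so they are bounded away from 0. Thus $\alpha=0$ and $\Delta\ge c(\epsilon^{\rm MAP}-\epsilon)$, which gives (4).

## 4. The exact split-component recursion

For $z\in[0,1]^{\mathbb Z}$, let $Y_j$ be a sum of $n$ independent Bernoulli variables, of which $n/w$ have parameter $z_k$ for each $k\in W_j$. Let $Y_j^k$ be this sum with one variable of position $k$ omitted. Define
$$\lambda_j=\mathbb EY_j,\qquad \pi_{j,k}(z)=\mathbb P(Y_j^k\ge t),\qquad X_k(z)=\frac1w\sum_{j=k}^{k+w-1}\pi_{j,k}(z).$$

From now on $I=[0,1]$. With $z_k=px_k^{v-1}$, put
$$T(x)=X(z),\qquad E_j(x)=\frac{(v-1)p}{vw}\sum_{k\in W_j}x_k^v-\frac1n\mathbb E(Y_j-t)_+ .$$
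Then $U(a)=\frac{v-1}vpa^v-G(pa^{v-1})$.

Property (H1) is clear. Since $\partial_{z_k}\mathbb E(Y_j-t)_+=\frac nw\pi_{j,k}$, property (H2) holds with $\omega(a)=(v-1)pa^{v-2}$.

For (H3) we use Hoeffding's theorem [11]: among sums of $n$ independent Bernoulli variables with a given mean, the binomial maximises the expectation of every convex function. Together with the convexity of $G$, it gives
$$\frac1n\mathbb E(Y_j-t)_+\le G(\lambda_j/n)\le\frac1w\sum_{k\in W_j}G(z_k),$$
which is (H3).

A trap at $p$ remains a trap at every larger $p$. Define
$$p_{\rm sc}=\inf\{p:\ T\text{ has a trap}\}.$$

**Lemma 7.**

1. We have $p_{\rm pot}>0$ and $(1-Ce^{-t/12})\,vt/n\le p_{\rm pot}\le vt/n$.
2. If $p<p_{\rm pot}$, then $U(a)\ge\frac{pa^v}{v}(1-p/p_{\rm pot})$.
3. We have $p_{\rm sc}\le p_{\rm pot}$.
4. If $p\le vt/n$ and $0\ne u\le Tu$, then $\sup u\ge(ev)^{-2}$.

*Proof.* (1) Positivity follows from $G(z)=O(z^{t+1})$ and $(t+1)(v-1)>v$. For $Y\sim\mathrm{Bin}(n,yt/n)$, put
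$$\Gamma(y)=\mathbb E(Y-t)_+/t,\qquad h(y)=(v-1)(y/v)^{v/(v-1)}.$$
Then (1) reads $p_{\rm pot}=\frac{vt}n\inf_y(h/\Gamma)^{v-1}$. By strict convexity, $h(y)\ge y-1$, with equality only at $y=v$. Jensen's inequality gives $\Gamma(v)\ge v-1=h(v)$, which proves the upper bound.

For the lower bound we may assume that $t$ is large in terms of $v$. There are three ranges.

- If $y\le1/e$, then $t\Gamma\le\mathbb E\binom Y{t+1}\le(ey)^{t+1}\le(ey)^2$. Hence $\Gamma\le(y/v)^2\le h$.
- If $1/e\le y\le3/2$, then $\Gamma\le(y-1)_++\sqrt{y/t}\le h$.
- If $y\ge3/2$, the Chernoff bound gives $\Gamma\le y-1+\mathbb P(Y\le t)\le h+e^{-t/12}\le(1+2e^{-t/12})h$.

(2) By definition of $p_{\rm pot}$, we have $G(pa^{v-1})\le\frac{v-1}vpa^v(p/p_{\rm pot})^{1/(v-1)}$. Now use $1-s^{1/(v-1)}\ge(1-s)/(v-1)$.

(3) Let $p_{\rm pot}<p\le1$. The function $\frac{v-1}vz(z/p)^{1/(v-1)}-G(z)$ is negative somewhere in $(0,1]$. It is nondecreasing on $[p,1]$, because $G'\le1$. So $U(a)<0$ for some $a\in(0,1]$.

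Minimise $V=\sum_jE_j$ over profiles supported in $\{0,\dots,L-1\}$. The profile equal to $a$ there has $V=LU(a)+O(1)$ as $L\to\infty$, so for large $L$ a minimiser $u$ is nonzero. Wherever $u_k>0$ we have $\partial_kV(u)\le0$, and hence $u_k\le T(u)_k$. Thus $u$ is a trap.

(4) Let $a=\sup u$. Monotonicity gives $a\le(npa^{v-1})^t/t!\le(eva^{v-1})^t$. If $a<1/(ev)$, the last expression is at most $(eva)^2$, because $(v,t)\ne(2,1)$. The claim follows. ∎

**Proposition 8.** The number $p_{\rm sc}$ has the two decoding properties stated in Theorem 1.

*Proof.* All parameters except $M$ are fixed. The final erased set does not depend on the order of decoding, so we may reveal the random partitions as decoding proceeds.

Give the sockets independent uniform labels in $[0,1]$. At position $k$, draw $b_k\sim\mathrm{Bin}(Mn/v,p)$ and declare the $vb_k$ sockets with the smallest labels *alive*, meaning erased. A constraint is *heavy* if it has more than $t$ alive sockets.

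In one step, choose an alive socket of a non-heavy constraint, by a rule that ignores labels, and kill it. Then kill, one at a time, the $v-1$ alive sockets with the largest labels at the same position. Let $\theta_k$ be the last label killed in this second way at position $k$. Initially, $\theta_k$ is the smallest non-alive label, or 1 if there is none. Put $\theta_k=0$ outside the chain.

Given the history of the alive sets and of $\theta$, the alive labels at position $k$ are independent and uniform on $[0,\theta_k)$. The $v-1$ partners are therefore chosen uniformly, and the process has the law of the decoder.

Let $A_k$ be the number of alive sockets at position $k$, and let $H_k\le A_k$ count those in heavy constraints. We claim that, in probability and uniformly over all steps,
$$\frac{A_k}{Mn}=\theta_k\Big(\frac{\theta_k}p\Big)^{1/(v-1)}+o(1),\qquad 
\frac{H_k}{Mn}=\theta_kX_k(\theta)+o(1). \tag{6}$$

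For the first formula, both $A_k/(Mn)$ and $\theta_k$ start at $p+o(1)$. Killing the largest of $i$ labels lowers $\log\theta_k$ by $\xi/i$, where $\xi$ is a fresh exponential variable of mean 1. This happens exactly at the counts $i$ not divisible by $v$. While $A_k\ge\varepsilon M$, the total variance is $O(1/M)$. Kolmogorov's maximal inequality gives, uniformly in this range,
$$\log(p/\theta_k)=\frac{v-1}v\log\frac{Mnp}{A_k}+o(1).$$
Monotonicity handles the remaining range as $\varepsilon\to0$.

For the second formula, no socket of a constraint is chosen until that constraint is non-heavy. So a constraint is heavy exactly when more than $t$ of its sockets have labels below their levels $\theta_k$, and these are then its alive sockets. The law of large numbers gives the formula at each deterministic $\theta$. The convergence is uniform on $[0,1]^L$, because the counts are monotone in $\theta$ and the limit is continuous.

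*Suppose $p>p_{\rm sc}$.* Take a trap $u$ at some $p_0<p$. For large $L$ we may assume it is supported in the chain. Put $z=p_0u^{v-1}$. With high probability, $\theta\ge z$ initially. Consider the first step at which some $\theta_k$ falls below $z_k$, so that $z_k>0$. Just before this step, (6) gives
$$\frac{H_k}{Mn}\ge z_ku_k-o(1),\qquad \frac{A_k}{Mn}\le z_ku_k(p_0/p)^{1/(v-1)}+o(1).$$
This contradicts $H_k\le A_k$. So with high probability $\theta\ge z$ throughout, and $\Omega(M)$ erasures remain.

*Suppose $0<p<p_{\rm sc}$.* At termination, $A_k=H_k$ for all $k$. If a nonzero $\theta\in[0,1]^L$ made the two main terms in (6) equal for all $k$, then $(\theta/p)^{1/(v-1)}$ would be a trap. By compactness, the final $\theta$ is $o(1)$, so $o(M)$ erasures remain.

It remains to exclude small residual sets. A residual set of $s\ge1$ variables meets only heavy constraints, hence at most $q=\lfloor vs/(t+1)\rfloor$ constraints. The expected number of sets of $s$ variables that meet at most $q$ constraints is at most
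$$\binom{LMn/v}{s}\binom{(L+w-1)M}{q}\Big(\frac qM\Big)^{vs}\le\Big[C'\Big(\frac sM\Big)^{v-1-v/(t+1)}\Big]^s,$$
where $C'$ is independent of $s$ and $M$. The exponent $v-1-v/(t+1)$ is positive. For small $\varepsilon$, the sum over $1\le s\le\varepsilon M$ is therefore $o(1)$. So the residual set is empty with high probability. ∎

## 5. The exponential bound

We need a complex estimate that is uniform in $n$ and $t$. Put $\psi(\lambda)=e^{-|\lambda-t|/\sqrt t}$.

**Lemma 9.** Consider at most $n$ complex numbers $z_i=a_i+h_i$, with $0\le a_i\le vt/n$ and $|h_i|\le\sqrt t/n$. Put $\lambda=\sum a_i$. Then the coefficient $q$ of $\zeta^{t-1}$ in $\Pi(\zeta)=\prod_i(1+z_i(\zeta-1))$ satisfies
$$|q|\le Ct^{-1/2}\psi(\lambda).$$

*Proof.* If $\lambda\le t/2$, Cauchy's estimate on $|\zeta|=2$ gives
$$|q|\le2^{1-t}e^{t/2+3\sqrt t}\le Ct^{-1/2}e^{-\sqrt t},$$
which suffices.

Now let $\lambda>t/2$. Take $\zeta=e^{\sigma+i\vartheta}$ with $|\vartheta|\le\pi$, where $\sigma=\pm t^{-1/2}$ has the sign of $t-\lambda$. Put $d=|\zeta-1|$, so that $c|\vartheta|\le d<4$. We use
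$$|1+\xi|\le e^{\operatorname{Re}\xi+|\xi|^2/2},\qquad 
\operatorname{Re}(\zeta-1)=\tfrac12(e^{2\sigma}-1-d^2),\qquad 
\sum|z_i|^2\le(1-\rho)\lambda+3\sqrt t .$$
Since $t/2<\lambda\le vt$, these give
$$\log|\Pi(\zeta)|\le\frac\lambda2(e^{2\sigma}-1)-\frac{\rho\lambda}2d^2+7\sqrt t\,d\le\lambda\sigma+C-ct\vartheta^2 .$$
Cauchy's formula now yields
$$|q|\le Ce^{(\lambda-t)\sigma}\int_{\mathbb R} e^{-ct\vartheta^2}d\vartheta\le Ct^{-1/2}\psi(\lambda).\qquad∎$$

**Proof of Theorem 1.** By Proposition 8 and Lemma 7, only the upper bound in (2) remains, since (3) follows from (2) and Lemma 7(1).

Let $p_{\rm sc}<p<p_{\rm pot}$. Lemmas 4 and 7 give a front $x$ with $x_+\ge(ev)^{-2}$ and
$$U(x_+)\ge cp\,(1-p/p_{\rm pot}). \tag{7}$$
Write $z=px^{v-1}$, and let $\lambda_j$ be the corresponding means. We bound $U(x_+)$ from above.

*Step 1: an increment identity.* Let $q_{j,k}(z)$ be the probability that $Y_j$ equals $t-1$ after one variable is omitted at each of the positions $k$ and $k+1$. Conditioning on one Bernoulli variable gives $\pi_{j,k+1}-\pi_{j,k}=(z_k-z_{k+1})q_{j,k}$. Hence, as an identity of polynomials,
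$$X_{k+1}-X_k=\frac{\pi_{k+w,k+1}-\pi_{k,k}}w-\frac{z_{k+1}-z_k}w\sum_{j=k+1}^{k+w-1}q_{j,k}. \tag{8}$$
In particular, the front satisfies $0\le x_{k+1}-x_k\le1/w$.

*Step 2: bounds on a complex ball.* Let $r=1/(3v^2\sqrt t)$. For $\|y-x\|_\infty<r$, put $z'=py^{v-1}$. Then $\|z'-z\|_\infty\le\sqrt t/n$ and $|\omega(y_k)|\le3vp$.

The derivative of a Bernoulli-sum tail $\mathbb P(Y\ge t)$ in one parameter is the probability that the remaining sum equals $t-1$. Lemma 9 bounds this polynomial along the segment from $z$ to $z'$. Omitting two variables changes $\psi$ by a factor of at most $e^2$. Summing over the parameters, we obtain
$$|\pi_{j,k}(z')-\pi_{j,k}(z)|\le C\psi(\lambda_j).$$
Lemma 9 also gives $|q_{j,k}(z')|\le C/\sqrt t$. Moreover, since $w\le n$,
$$|z'_{k+1}-z'_k|\le v/w+2\sqrt t/n\le C\sqrt t/w .$$
By (8) and $x=Tx$, Proposition 6 applies with
$$\eta=\frac{C_1}w,\qquad\Omega=3vp,\qquad B_k=r+\frac Cw\sum_{j=k}^{k+w-1}\psi(\lambda_j).$$
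Set $m=\lfloor r/(16\eta)\rfloor=\lfloor c_1w/\sqrt t\rfloor$.

*Step 3: the weighted sum.* Suppose $m\ge1$ and fix $0\le l<m$. Put $e_i=(x_{i+1}-x_{i+1-w})/w$, so that $e_i\ge0$ and $\sum_ie_i\le1$. Then
$$\sum_kB_k(x_{k+l+1}-x_{k+l})\le r+C\sum_j\psi(\lambda_j)\,e_{j+l}.$$
The terms with $\lambda_j<t/2$ contribute at most $e^{-\sqrt t/2}$ to the last sum.

If $\lambda_j\ge t/2$ and $i=j+l$, then $np\,x_{i+1}^{v-2}\ge\lambda_j\ge t/2$. Therefore
$$\lambda_{i+1}-\lambda_i=\frac{np}w\big(x_{i+1}^{v-1}-x_{i+1-w}^{v-1}\big)\ge np\,x_{i+1}^{v-2}e_i\ge\frac t2e_i .$$
Also $\lambda_{i+1}-\lambda_j\le mvt/w\le C\sqrt t$. So $\psi(\lambda_j)\le C\psi(\lambda)$ for all $\lambda\in[\lambda_i,\lambda_{i+1}]$. These terms thus contribute at most $\frac Ct\int_{\mathbb R}\psi\le C/\sqrt t$.

Proposition 6 now gives
$$U(x_+)\le Cp\,t^{-1/2}2^{-m}\le\frac{Cp}w\,e^{-cw/\sqrt t}. \tag{9}$$
In the last inequality, the factor $w/\sqrt t$ is absorbed into the exponential.

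*Step 4: the case $m=0$.* Here $w/\sqrt t<1/c_1$. Use (5) with the straight path $\gamma=(1-s)x+sSx$. Both $\gamma_k$ and $T(\gamma)_k$ lie in $[x_k,x_{k+1}]$, an interval of length at most $1/w$. Hence $U(x_+)\le vp/w$, and the final bound in (9) holds again.

Combine (7) and (9), and let $p\downarrow p_{\rm sc}$. ∎

## 6. Narrow coupling: proof of Theorem 2

We have $1/\kappa=\frac1w\sum_{i=1}^w(i/w)^{v-1}$. The trapezoid inequality for convex functions, and comparison with the case $v=2$, give
$$\frac1v+\frac1{2w}\le\frac1\kappa\le\frac34. \tag{10}$$

**Lower bound on $p_{\rm sc}$.** Let $\delta=C_2t^{-1/3}$, with $C_2$ so large that $\varepsilon:=4/(t\delta^2)<\delta/(ev)^2$. We claim that $p_{\rm sc}\ge\kappa(1-\delta)t/n$. We may assume $\delta<1$.

Suppose that $u$ is a trap at $p=\kappa(1-\delta)t/n$. If $\lambda_j\le t(1-\delta/2)$, Chebyshev's inequality gives $\pi_{j,k}\le\varepsilon$. By Lemma 7(4), this cannot hold for all $j$. Shift $u$ so that $j=0$ is the first index with $\lambda_j>t(1-\delta/2)$.

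For $k\in W_0$ we then have $u_k\le(k+w)/w+\varepsilon$. Consequently
$$\lambda_0\le np\big(1/\kappa+(v-1)\varepsilon\big)\le t(1-\delta+v^2\varepsilon)<t(1-\delta/2),$$
which is a contradiction.

**Upper bound on $p_{\rm sc}$.** We claim that, for $C_3$ large enough,
$$p_{\rm sc}\le p:=\kappa(1+\delta)\frac tn,\qquad\delta=C_3\max\{(tw)^{-1/3},\,t^{-1/2}\}. \tag{11}$$
By Lemma 7 we may assume $p<vt/n$, and hence $\delta<v$. Put $\tau=\delta/(2v^2)<1$ and
$$\hat x_k=\frac1w\,\#\{0\le j\le3w:\ k\in W_j\},\qquad u_k=(\hat x_k-\tau)_+ .$$
The sequence $u$ is nonzero and finitely supported. We show that it is a trap.

Let $y_j=\frac1w\sum_{k\in W_j}\hat x_k^{v-1}$. Then $y_0=1/\kappa$, $y_j=y_{3w-j}$, and $y_j=1$ for $w\le j\le2w$. On $[0,w]$ the sequence $y_j$ is concave, because its increments $(1-\hat x_{j+1-w}^{v-1})/w$ are nonincreasing. With $d_j=\min(j,3w-j)$, (10) therefore gives
$$y_j\ge\frac1\kappa+\frac{d_j}{6w}\qquad(0\le j\le3w).$$
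For these $j$, the means associated with $u$ satisfy
$$\lambda_j-t\ge np\big(y_j-(v-1)\tau\big)-t\ge t\Big(\frac\delta2+\frac{d_j}{6w}\Big).$$

The variable $Y_j^k$ has mean at least $\lambda_j-1$ and variance at most $vt$. Chebyshev's inequality gives $1-\pi_{j,k}\le vt/(\lambda_j-t)^2$. Hence
$$\hat x_k-T(u)_k\le\frac{2v}{tw}\sum_{d\ge0}\Big(\frac\delta2+\frac d{6w}\Big)^{-2}\le\frac{8v}{tw\delta^2}+\frac{24v}{t\delta}\le\tau$$
when $C_3$ is large. Thus $u\le Tu$, which proves (11). The two bounds together prove (a).

**Part (b).** Fix a small $\varepsilon>0$. If $c_0$ is small enough and $w\le c_0\sqrt t$, then both the $\delta$ of (11) and the error $Ce^{-t/12}$ of Lemma 7(1) are at most $\varepsilon/w$. By (10), $\kappa/v\le w/(w+1)\le1-2/(3w)$. Therefore
$$\frac{p_{\rm sc}}{p_{\rm pot}}\le\Big(1-\frac2{3w}\Big)\frac{1+\varepsilon/w}{1-\varepsilon/w}\le1-\frac1{2w}.\qquad∎$$
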